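\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cc}{\boldsymbol c}
\newcommand{\g}{\bar{\mathfrak g}}
\newcommand{\p}{\mathfrak p}
\newcommand{\IIo}{\mathring{\rm II}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Conformal hypersurface invariants]{Conformal hypersurface invariants and the singular Yamabe obstruction in all dimensions}
\author{Claude}
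\date{Autonomous unpublished manuscript}

\begin{abstract}
Gover and Waldron showed that the obstruction to smoothly solving the singular Yamabe problem is a conformal hypersurface invariant. They also showed that, for even dimensional hypersurfaces, it and the trace-free second fundamental form are essentially the only invariants which detect first order deformations of a sphere in flat space. We extend this classification to curved ambient spaces, to both dimension parities and to nonlinear invariants. We list all tensor-valued invariants that have a linear term. The obstruction density is the only scalar on the list, in every dimension. We prove that every invariant of the linearised theory, of any degree, is the leading term of a curved invariant. We then obtain a closed formula for the number of scalar invariants of each weight. It agrees with the na\"ive count of unknowns and conditions, except for a single term contributed by the obstruction density.
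\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a co-oriented hypersurface in a Riemannian signature conformal manifold $(M,\cc)$ of dimension $d\geq3$, and put $n:=d-1$. Local invariants of this data appear in any conformally covariant boundary problem, but they are much harder to find than their Riemannian counterparts. An important one comes from the singular Yamabe problem, which asks for a defining density $\sigma$ of $\Sigma$ with
\[
S(\sigma):=|\nabla\sigma|^2-\tfrac2d\,\sigma(\nabla^i\nabla_i+{\rm J})\sigma=1,\qquad {\rm J}:=\tfrac{1}{2n}{\rm Sc}.
\]
Building on \cite{ACF}, Gover and Waldron \cite[Theorems 1.2, 4.5, 6.5]{GW} proved that one can achieve $S(\sigma)=1+\sigma^dB$, with $\sigma$ unique modulo $\sigma^{d+1}$. The \emph{obstruction density} $\cB:=B|_\Sigma$ is a conformal hypersurface invariant of weight $-d$, and it vanishes exactly when there is a smooth formal solution. For $d=3$ it is the Willmore invariant, and it is variational in every dimension \cite{Gr}.

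Gover and Waldron also determined the place of $\cB$ among all invariants \cite[Theorem 1.3]{GW}. They call an invariant fundamental if its first variation is non-zero when a round sphere is deformed inside Euclidean space. For $n\geq3$ the only examples, up to lower order terms, are the trace-free second fundamental form $\IIo$ and, if $n$ is even, $\cB$. This test does not see ambient curvature. It also does not single out $\cB$ when $n$ is odd, and it says nothing about nonlinear invariants. Our aim is to remove all three restrictions.

\subsection{A lifting problem}
We use the polynomial notion of conformal hypersurface invariant of \cite[Definitions 2.6, 4.1]{GW}, with values in bundles induced by irreducible representations of $O(n)$. Twisting by the determinant is allowed, so invariants that use an orientation of $\Sigma$ are covered. The word \emph{scalar} is reserved for the trivial representation. An invariant has \emph{level} $\ell$ if its orthonormal frame components are multiplied by $\Omega^{-\ell}$ when $g$ is replaced by $\Omega^2g$.

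Deform both the metric and the embedding of the flat model $\R^n\subset\R^d$. The part of an invariant that has lowest degree in the deformation is its \emph{leading term}. This is a \emph{linearised invariant}: a polynomial in the jets of the deformation that is unchanged by infinitesimal diffeomorphisms and rescalings, and is covariant under the M\"obius group of the model. We call an invariant \emph{fundamental} if its leading term is linear.

\begin{problem}\label{prob}
Find all fundamental invariants. Decide which linearised invariants are leading terms, and count the scalar invariants of each weight.
\end{problem}

\subsection{The main results}
We solve Problem \ref{prob} in every dimension. Below, $\hat n$ is the unit normal and $g=dr^2+\bar g_r$ in Fermi coordinates. For $d$ even, $\cO$ is the Fefferman--Graham obstruction tensor of $M$, normalised as in \cite{GH}, so that
\begin{equation}\label{FGO}
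\cO_{ij}=(\nabla^k\nabla_k)^{d/2-2}\big(\nabla^l\nabla_l{\rm P}_{ij}-\nabla_i\nabla_j{\rm J}\big)+\text{nonlinear terms},
\end{equation}
where ${\rm P}$ is the Schouten tensor.

\begin{theorem}\label{list}
Up to constant multiples and the addition of invariants with no linear part, the fundamental invariants are exactly the following.
\begin{enumerate}
\item[(a)] For $d\geq3$: the obstruction density $\cB$, and trace-free symmetric $2$-tensors $A_j$ of level $j$. There is one $A_j$ for each $j\geq1$, except that $n/2<j\leq n$ is omitted when $n$ is even. The linear part of $A_j$ is the trace-free part of $\partial_r^j\bar g_r$ plus terms with fewer normal derivatives.
\item[(b)] For $d\geq4$: the Weyl tensor of $\Sigma$ (its Cotton tensor if $d=4$), and the trace-free Codazzi tensor ${\sf Cod}(\IIo)$.
\item[(c)] For $d$ even: the tangential part of $\cO(\hat n,\cdot)$.
\item[(d)] For $d\geq5$ odd: one trace-free symmetric $2$-tensor of each level $j$ with $n/2<j\leq n$. For $j<n$ its linear part is the flat invariant operator of order $2j-n$ applied to that of $A_{n-j}$. For $j=n$ it is the Fefferman--Graham tensor of $\Sigma$.
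\item[(e)] For $d=3$: the tangential parts of $C(\cdot,\cdot,\hat n)$ and $C(\cdot,\hat n,\hat n)$, where $C_{ijk}=\nabla_i{\rm P}_{jk}-\nabla_j{\rm P}_{ik}$.
\end{enumerate}
In particular, in every dimension $\cB$ is the only scalar fundamental invariant, of any weight.
\end{theorem}

\noindent The linear case is not special, because curvature never obstructs a leading term.

\begin{theorem}\label{lift}
For all $d\geq3$, every linearised invariant, of any degree and any tensor type, is the leading term of a conformal hypersurface invariant. The lift can be chosen linear and compatible with products. Every conformal hypersurface invariant is then the lift of a unique sum of linearised invariants.
\end{theorem}

\noindent This is proved as Theorem \ref{linear}. To state the count, let $\chi_1,\chi_2,\chi_\Lambda$ be the characters of $O(n)$ on $\R^n$, $\odot^2_\circ\R^n$ and $\Lambda^2\R^n$, and put
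\begin{equation}\label{e}
e(q,\gamma):=\frac{(1-q)^{-1}\chi_2(\gamma)-q^{-1}\chi_1(\gamma)}{\det(1-q\gamma)}+(q^{-1}+q)\chi_1(\gamma)+1+\chi_\Lambda(\gamma).
\end{equation}
This is a power series in $q$ with no constant term.

\begin{theorem}\label{count}
Let $d\geq3$, and let $N_\ell$ be the dimension of the space of scalar conformal hypersurface invariants of weight $-\ell$. With $d\gamma$ the normalised Haar measure,
\[
\sum_{\ell\geq0}N_\ell\,q^\ell=q^d+\int_{O(n)}\det(1-q\gamma)\,\exp\Big(\sum_{k\geq1}\frac{e(q^k,\gamma^k)}k\Big)\,d\gamma .
\]
\end{theorem}

\noindent The integral counts candidate expressions, subtracts the conditions that conformal invariance imposes on them, adds back the relations among these conditions, and so on. This count is correct in all weights but one, and the extra term $q^d$ is the obstruction density. For example, the series begins $1+q^2+2q^3+7q^4$ when $d=4$. We do not give closed formul\ae\ for the individual invariants, nor a count for other tensor types.

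Finally we sharpen what is known about $\cB$ itself. Say that a rule gives a \emph{natural defining density modulo $\sigma^{k}$} if it depends only on $(M,\cc,\Sigma)$ and, in each scale, the normal Taylor coefficients of order less than $k$ are scalar Riemannian hypersurface invariants. The singular Yamabe problem gives such a rule with $k=d+1$.

\begin{theorem}\label{Bthm}
\begin{enumerate}
\item[(i)] For $d$ even, $\cB-\frac{2(d-2)}{d!}\,\cO(\hat n,\hat n)$ has no linear part.
\item[(ii)] For every $d\geq4$ there are flat, totally geodesic hypersurfaces with $\cB\neq0$.
\item[(iii)] For every $d\geq3$, there is no natural defining density modulo $\sigma^{d+2}$.
\end{enumerate}
\end{theorem}

\noindent Part (i) makes the analogy between $\cB$ and $\cO$ drawn in \cite{GW} into an identity. It also shows that the absence of linear terms for odd $n$, stated in \cite[Theorem 5.1]{GW}, requires $M$ to be conformally flat. Part (ii) answers, in the negative, the question about umbilic hypersurfaces at the end of \cite[Section 7.2]{GW}. For $d=4$ the linear term and part (ii) can already be seen in the formul\ae\ of \cite{GGHW,JO}. By part (iii), the order reached in \cite{GW} cannot be improved by any other choice of equation.

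Theorem \ref{list} is the extrinsic counterpart of \cite[Theorem 1.2]{GH}. The $A_j$ are the conformal fundamental forms of Blitz, Gover and Waldron \cite{BGW}. Their existence for $j\leq d-2$ was settled in \cite{BGW,Bl2}, including the non-existence in the omitted range, and Blitz \cite{Bl1} expressed invariants of low transverse order in terms of them. Case, Khaitan, Lin, Tyrrell and Yuan \cite{CKLTY} construct scalar invariants of weight at least $-n$ from an extrinsic ambient space. Theorems \ref{lift} and \ref{count} have no restriction on the weight.

Several ideas are borrowed. Passing from jets to a linear module follows Fefferman--Graham \cite[Chapter 8]{FG} and Bailey--Eastwood--Graham \cite{BEG}. Splitting with the Casimir operator is in the spirit of \cite{CS}. Integrals like the one in Theorem \ref{count} are used to count operators in field theory \cite{HLMM}. Here the work lies in determining the correction to the integral and in passing to curved geometries.

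\subsection{Structure of the article}
Section \ref{jets} translates Problem \ref{prob} into algebra, and Section \ref{lin} solves the linear problem. Section \ref{van} proves a cohomology vanishing theorem. In Section \ref{lifting} we combine this with the ambient metric to prove Theorems \ref{list}--\ref{count}. Section \ref{obs} contains the proof of Theorem \ref{Bthm}.

\subsection{Notation}
We write $y=(x,r)\in\R^n\times\R$ and $\delta$ for the flat metric. Indices $a,b,c$ are tangential, and $\Delta$ and $\dv$ are the flat operators of $\R^n$. The conformal Killing operator of $\R^d$ is $K\xi:=\mathcal L_\xi\delta-\frac2d(\partial_i\xi^i)\delta$. The conformal Killing fields tangent to $\{r=0\}$ form the Lie algebra $\g=\p_-\oplus\mathfrak l\oplus\p_+\cong\mathfrak{so}(n+1,1)$. Here $\p_-$ consists of the translations of $\R^n$, and $\p_+$ of the fields
\[
\zeta_v:=2(v\cdot x)\,y-|y|^2v,\qquad v\in\R^n .
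\]
We put $L:=O(n)\times\R_+$ and $\bar P:=L\ltimes\exp\p_+$, and write $\T=\R^{n+1,1}$ for the standard representation.

\section{Conformal hypersurface invariants and jets}\label{jets}

\subsection{Adapted coordinates}
Let $\cX$ be the vector space of pairs $(h,f)$ of formal power series, where $h=O(|y|^2)$ is a trace-free symmetric $2$-tensor on $\R^d$, and $f=O(|x|^2)$ is a function with $\Delta f(0)=0$. Such a pair represents the conformal class $[\delta+h]$ and the hypersurface $r=f(x)$. A Taylor coefficient of order $k$ is given level $k$ for $h$, level $k-1$ for $f$, and level $k-1$ for a vector field or a diffeomorphism. All coefficients on $\cX$ have positive level.

Every germ $(M,\cc,\Sigma)$ has such coordinates. Take normal coordinates for some $g\in\cc$, adapted to $\Sigma$, and remove the mean curvature at the origin by a special conformal transformation in the normal direction. A change between two such coordinate systems preserves $[\delta]$ to first order, so it has the $2$-jet of a M\"obius transformation. The conditions on $f$ force this transformation to lie in $\bar P$. Thus the coordinate changes form the group $\cN\rtimes\bar P$, where $\cN$ consists of the formal diffeomorphisms $y+O(|y|^3)$.

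Let $\cA$ be the algebra of $\cN$-invariant polynomials in the Taylor coefficients of $(h,f)$. The group $\bar P$ acts on $\cA$. Conformal hypersurface invariants of type $V$ and level $\ell$ are the same as $O(n)$-maps from $V^*$ to the level $\ell$ part of $\cA^{\p_+}$. In one direction, evaluate the invariant on $\delta+h$. In the other, note that in the coordinates just constructed the coefficients of $(h,f)$ are polynomials in the curvature, the second fundamental form and their covariant derivatives, and apply Weyl's theorem.

\subsection{The linearised theory}
At the flat model, a vector field $\xi$ changes $(h,f)$ by the \emph{gauge term} $(K\xi,-\xi^r|_{r=0})$. Let $\cW$ be the quotient of $\cX$ by the gauge terms with $\xi=O(|y|^3)$. Let $E$ be the space of linear functionals on $\cW$ that involve finitely many coefficients. The linearised invariants are described by $(\Sym E)^{\p_+}$. Write $\cA^{\geq k}$ for the elements of $\cA$ that vanish to order $k$ at $0\in\cX$.

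\begin{lemma}\label{gr}
Taking the part of degree $k$ gives $\bar P$-isomorphisms $\cA^{\geq k}/\cA^{\geq k+1}\cong\Sym^kE$. In each level the filtration of $\cA$ is finite.
\end{lemma}

\begin{proof}
Choose a graded complement $\mathcal S\subset\cX$ to the gauge terms. As $d\geq3$, no non-zero conformal Killing field is $O(|y|^3)$. So the action map $\cN\times\mathcal S\to\cX$ has bijective linear part. It is polynomial and preserves levels, all of which are positive. By induction on the level it has a polynomial inverse. Hence $\cA$ is the polynomial algebra of $\mathcal S\cong\cW$, compatibly with the filtrations. Since $\bar P$ fixes $0\in\cX$, it acts on lowest degree parts through its linearisation. Finally, the degree of a monomial is at most its level.
\end{proof}

The space $\cW$ is unchanged if we drop all vanishing conditions on $h$, $f$ and $\xi$. Indeed, the $1$-jet of $h$ can always be gauged away, and conformal Killing fields then remove exactly the terms $1,x^a,|x|^2$ of $f$. In this description $\g$ acts on $\cW$ and on $E$, and the vector fields with zero gauge term are those in $\g$. The character of $E$, with $q$ recording the level, is therefore
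\[
\frac{(\chi_2+\chi_1+1)-q^{-1}(\chi_1+1)}{(1-q)\det(1-q\gamma)}+\frac{q^{-1}}{\det(1-q\gamma)}+{\rm ch}\,\g\;=\;e(q,\gamma).
\]
There is also an exact sequence of $\g$-modules
\begin{equation}\label{Eseq}
0\to E'\to E\to E''\to0 .
\end{equation}
Here $E'$ consists of the gauge invariant expressions in $h$ alone, and $E''$ is dual to the formal weight $1$ densities on $\R^n$ modulo ${\rm span}\{1,x^a,|x|^2\}\cong\T$.

\section{The linear problem}\label{lin}

\subsection{Normal form and the Casimir operator}
Gauge $f$ to zero, and let $\cH$ be the space of all formal trace-free $h$ modulo the $K\xi$ with $\xi|_{r=0}=0$. Then $\cW$ is the quotient of $\cH$ by the image of the formal vector fields on $\R^n$. The equations $(h+K\xi)_{ri}=0$ express $\partial_r\xi$ in terms of $h$ and tangential derivatives of $\xi$. So each class in $\cH$ has a unique \emph{normal form}
\[
h=\sum_{j\geq0}r^ja_j(x),\qquad a_j\text{ tangential and trace-free}.
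\]
The classes with $a_i=0$ for $i<j$ are those represented by some $h=O(r^j)$. They form a submodule, on which $a_j$ is a $\g$-map onto the module $J_j$ of formal trace-free symmetric $2$-tensors of level $j$ on $\R^n$.

For tangential $h$, the action $\zeta_v\cdot h=\mathcal L_{\zeta_v}h-\frac2d(\partial_i\zeta_v^i)h$ is
\begin{equation}\label{zeta}
\begin{split}
(\zeta_v\cdot h)_{ab}&=\zeta_v(h_{ab})+2(v_ax^c-x_av^c)h_{cb}+2(v_bx^c-x_bv^c)h_{ac},\\
(\zeta_v\cdot h)_{ra}&=-2r\,v^ch_{ca},\qquad(\zeta_v\cdot h)_{rr}=0 .
\end{split}
\end{equation}
The Casimir of $\g$ is $\mathcal C=\mathcal D(\mathcal D-n)+\mathcal C_0-\sum_a\zeta_{e_a}\partial_a$. Here $\mathcal D$ generates dilations, and $\mathcal C_0$ is the Casimir of $\mathfrak{so}(n)$, equal to $n-1$ on vectors and $2n$ on $\odot^2_\circ\R^n$. Since $\mathcal C$ commutes with translations, it can be computed at $x=0$. On sections of an irreducible bundle of level $\ell$ it is the scalar $\ell(\ell-n)+\mathcal C_0$. On $J_j$ this is
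\[
c_j:=j(j-n)+2n,
\]
and on vector fields it is $c_0$. If $h$ is tangential and $\dv h=0$, then \eqref{zeta} gives
\begin{equation}\label{CTT}
\mathcal Ch=\big[r\partial_r(r\partial_r-n)+r^2\Delta+2n\big]h .
\end{equation}

For $i\neq j$ we have $c_i=c_j$ only if $i+j=n$. Moreover the reflection $r\mapsto-r$ commutes with $\g$ and multiplies $a_j$ by $(-1)^j$. Decompose $\cH$ by this parity and into generalised eigenspaces of $\mathcal C$, first modulo each power of $r$. This gives
\begin{equation}\label{blocks}
\cH\cong\prod_{j\geq0}J_j\quad(n\text{ odd}),\qquad
\cH\cong\prod_{0\leq j<n/2}\cH_j\times J_{n/2}\times\prod_{j>n}J_j\quad(n\text{ even}),
\end{equation}
with exact sequences $0\to J_{n-j}\to\cH_j\to J_j\to0$. We denote the resulting maps $\cH\to J_j$ by $\alpha_j$. They are constant coefficient differential operators, equal to $a_j$ plus terms in the $a_i$ with $i<j$. The remaining gauge terms are even and have eigenvalue $c_0$. So they lie in the factor $J_0$ or $\cH_0$, and $\alpha_j$ is gauge invariant for $j\geq1$. For $n$ odd we obtain
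\begin{equation}\label{Wodd}
\cW\cong\cW_0\times\prod_{j\geq1}J_j ,
\end{equation}
where $\cW_0$ is $J_0$ modulo the image of the conformal Killing operator of $\R^n$.

\subsection{An example}
The next computation locates $\cB$ in the decomposition \eqref{blocks}.

\begin{lemma}\label{example}
Let $n\geq3$, and let $a(x)$ be a trace-free symmetric matrix function. For $g=dr^2+\exp(r^{n-1}a)$ and $\Sigma=\{r=0\}$,
\[
\cB=-\frac1{nd}\big(\dv\dv a-\epsilon\,|a|^2\big),
\]
where $\epsilon=1$ if $n=3$ and $\epsilon=0$ otherwise.
\end{lemma}

\begin{proof}
Since $\det\bar g_r=1$, the function $r$ is harmonic and $S(r)=1-r^2{\rm Sc}/(nd)$. The level sets of $r$ are minimal, so
\[
{\rm Sc}={\rm Sc}^{\bar g_r}-\tfrac14|\partial_r\bar g_r|^2=r^{n-1}\dv\dv a-\tfrac14(n-1)^2r^{2n-4}|a|^2+O(r^n).
\]
Thus $S(r)=1+O(r^d)$, and $\cB$ is the coefficient of $r^d$.
\end{proof}

For $n=2$ the linear part of $\cB$ is $-\frac13\dv\dv\IIo$ by \cite[Proposition 4.15]{GW}. So in every dimension it restricts to a non-zero multiple of $\dv\dv$ on $J_{n-1}$.

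\subsection{Bernstein--Gel'fand--Gel'fand operators}
We use the following case of the classification of conformally invariant operators on the sphere \cite{BC,ES}. Let $n\geq3$ and $j\geq0$. Up to scale, the non-zero invariant differential operators from $J_j$ to an irreducible bundle are:
\begin{itemize}
\item the identity;
\item for $j=0$, the linearised Weyl tensor (Cotton tensor if $n=3$);
\item for $j=1$, the trace-free Codazzi operator ${\sf Cod}$;
\item for $j=n-1$, $\dv\dv$, and for $j=n$, $\dv$;
\item for $n$ even and $j<n/2$, one operator $J_j\to J_{n-j}$, of order $n-2j$.
\end{itemize}
For $n=2$ we have $\g_{\mathbb C}=\mathfrak{sl}_2\oplus\mathfrak{sl}_2$, and the complex components of $J_j$ have weights $(\frac j2\pm1,\frac j2\mp1)$. Apart from the identity, the only operators are then $\bar\partial^{\,3-j}$ and its conjugate, for $j=0,1,2$.

\begin{proposition}\label{linlist}
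Up to scale, the linearised invariants of degree one are the $\alpha_j$ with $j\geq1$, the operators $J_j\to J_{n-j}$ applied to $\alpha_j$ for $n$ even and $1\leq j<n/2$, and the linear parts of the other tensors named in Theorem \ref{list}. No two have the same type and level.
\end{proposition}

\begin{proof}
Such an invariant is a $\g$-equivariant differential operator $I$ on $\cH$ that kills the gauge terms. It intertwines $\mathcal C$ with a scalar, so it is a sum of operators on those factors of \eqref{blocks} that have this eigenvalue. On factors $J_j$ the list above applies. On $J_0$ every listed operator except the identity is gauge invariant for $n\geq3$, being the linearisation of a conformally invariant tensor.

The linearisations of $\cO$ and, for $d=3$, of $C$ are non-zero and $O(d)$-equivariant, with irreducible target. So they are onto at the origin, and the components in (c) and (e) have non-zero linear parts. For $n$ odd, (c) must therefore be $\dv\alpha_n$, while $\cB$ is $\dv\dv\alpha_{n-1}$, up to scale. This settles the case of odd $n$.

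Let $n\geq4$ be even, and let $I$ be supported on $\cH_j$. If $I$ vanishes on $J_{n-j}$, it is one of the listed operators on $J_j$. Otherwise its restriction to $J_{n-j}$ is, up to scale, the identity, or $\dv\dv$ with $j=1$, or $\dv$ with $j=0$. The second case is realised by $\cB$, and uniquely so because no operator on $J_1$ is scalar valued. We exclude the other two.

Put $a=e^{x_3}(dx_1^2-dx_2^2)$, so that $\dv a=0$ and $\Delta a=a$. By \eqref{CTT},
\[
(\mathcal C-c_j)\,r^ka=(c_k-c_j)r^ka+r^{k+2}a .
\]
Since $c_k\neq c_j$ for $j<k<n-j$, there is a polynomial multiple $h=(r^j+\cdots)\,a$ of $a$ with
\[
(\mathcal C-c_j)h=\beta\,r^{n-j}a,\qquad\beta\neq0 .
\]
If $I$ restricted to the identity, we would get $0=(\mathcal C-c_j)I(h)=\beta a$, which is false.

Now let $j=0$, and suppose that $I$ restricts to $\dv$. By $O(n)$-equivariance and homogeneity, on normal forms with all $\dv\dv a_i=0$ we have
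\[
I=\sum_{i\text{ even}}\mu_i\,\Delta^{(n-i)/2}\dv a_i,\qquad\mu_n=1 .
\]
Evaluating on the gauge term $K(e^{x_3}\partial_1)$ gives $\mu_0=0$. For the $h$ above, $I(h)=0$, and so $I(\zeta_v\cdot h)=0$. Take $v=e_1$ and $w_b:=v^ch_{cb}$, so that $\dv w=0$. By \eqref{zeta}, the tangential part of $\zeta_v\cdot h$ has divergence $2(r\partial_r-n)w$. The normal form of $\zeta_v\cdot h$ is $h'=\zeta_v\cdot h+K\xi$, where $\xi$ is tangential, $\xi|_{r=0}=0$ and $\partial_r\xi=2rw$. Hence $\dv h'=2(r\partial_r-n)w+\Delta\xi$ and $\dv\dv h'=0$. By \eqref{CTT},
\[
\partial_r\dv h'=2\big[r\partial_r^2+(1-n)\partial_r+r\Delta\big]w=2\beta\,r^{n-1}a(v,\cdot).
\]
Thus $I(h')=\frac{2\beta}n\,a(v,\cdot)\neq0$, a contradiction.

Finally let $n=2$. The factor $J_1$ gives $\alpha_1$ and two operators of level $3$, a scalar and a $2$-form. These are $\cB$ and the first tensor in (e). The gauge terms map onto $J_0$, so an invariant on $\cH_0$ is determined by its restriction to $J_2$. This restriction cannot be the identity. Indeed, $E'$ starts at level $3$ when $d=3$, so by \eqref{Eseq} the level $2$ part of $E$ is $\odot^3\R^2$, which does not contain $\odot^2_\circ\R^2$. The restriction $\dv$ is realised by the second tensor in (e).
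\end{proof}

\section{A vanishing theorem}\label{van}

Both the obstructions to lifting and the corrections to the na\"ive count lie in the Lie algebra cohomology $H^m(\p_+,\Sym^kE)$ with $m\geq1$. This is computed by the complex $\Lambda^m\R^n\otimes\Sym^kE$, in which $\R^n=\p_+^*$ has level $1$.

\begin{theorem}\label{vanish}
Let $k\geq2$ and $m\geq1$. Then $H^m(\p_+,\Sym^kE)$ does not contain the trivial representation of $O(n)$. If $n\geq3$, it does not contain $\odot^2_\circ\R^n$ either.
\end{theorem}

\subsection{Composition factors}
All modules below are graded by level, bounded below and finite dimensional in each level, and they carry a compatible $O(n)$-action. Put
\[
R:=\Sym\p_-=\R[\partial_1,\dots,\partial_n],\qquad H_m(Y):=H_m(\p_-,Y)={\rm Tor}^R_m(Y,\R).
\]
The dual of the module of formal sections of an irreducible bundle is a generalised Verma module, and is free over $R$. The tensor product of a free module with any module is free.

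Call $Y$ \emph{self-dual} if it has a non-degenerate $O(n)$-invariant graded form for which $\p_+$ is adjoint to $\p_-$. Simple modules are self-dual, by the Shapovalov form, and so are tensor products and symmetric powers of self-dual modules. For self-dual $Y$ the two Koszul complexes are dual, so
\begin{equation}\label{dual}
H^m(\p_+,Y)\cong H_m(Y)\quad\text{as $O(n)$-modules}.
\end{equation}

On the sphere $S^s$, each irreducible finite dimensional representation $T$ of the M\"obius group has a BGG resolution $0\to M_s\to\dots\to M_0\to T\to0$ by generalised Verma modules \cite{Le}. Let $X_i(T)$ be the image of $M_i$ in $M_{i-1}$. We need two facts about composition series \cite{BC}.
\begin{itemize}
\item If $s\geq3$ is odd, then every $X_i(T)$ is simple.
\item If $s=n\geq4$ is even and $T=\T$, then $M_0\cong R$ has exactly three composition factors. With $p:=\frac n2+1$ and $U:=R/\Delta^pR$, they are $\T$, $N:=\ker(U\to\T)$ and $\Delta^pR$.
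\end{itemize}

\begin{lemma}\label{factors}
For $n\geq3$, the module $E$ has a filtration, finite in each level, whose quotients $X$ are self-dual and each of one of the following kinds.
\begin{enumerate}
\item $X$ is free.
\item There is an exact sequence $0\to X\to C^0\to\dots\to C^{i-1}\to T\to0$ with $i\in\{1,2\}$, the $C^t$ free and $T$ finite dimensional. As an $O(n)$-module, $T$ is a sum of subspaces of tensor powers $(\R^n)^{\otimes t}$ with $t\leq i$.
\item $n$ is odd, and there is such a sequence with $i=n-1$ and $T$ any finite dimensional module.
\item $n$ is even and $X=N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n$ be odd and use \eqref{Wodd}. The dual of $\cW_0$ is $X_2(\g)$, and that of $J_1$ has factors $X_1(\T)$ and $X_2(\T)$. These are of kind (2). The duals of $J_{n-1}$ and $J_n$ are the terms $M_{n-1}$ for $T=\T$ and $T=\g$, up to a twist by the determinant. Their factors are $X_{n-1}(T)$, of kind (3), and the free module $X_n(T)=M_n$. Every other $J_j$ admits no invariant operator but the identity, so its dual is simple and free.

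Let $n$ be even and use \eqref{Eseq}. The module $E'$ is $X_2$ for the adjoint representation of the M\"obius group of $S^d$. As $d$ is odd, it is simple for that group, and hence self-dual for $\g$. Generalised Verma modules for $S^d$ are free over $R$, so $E'$ is of kind (2). The module $E''=\ker(R\to\T)$ has the factors $\Delta^pR$ and $N$.
\end{proof}

\begin{lemma}\label{U}
Let $n\geq4$ be even and $u\geq1$. Then $H_m(U^{\otimes u})=0$ for $m\geq2$, and also for $m=1$ if $u\geq3$. The element $-1\in O(n)$ acts as $-1$ on $H_1(\Sym^2U)$.
\end{lemma}

\begin{proof}
Resolve each factor $U$ by $\Delta^p:R\to R$. This shows that $H_\bullet(U^{\otimes u})$ is the Koszul homology of the sequence $|\xi_1|^{2p},\dots,|\xi_u|^{2p}$ in the polynomial ring of the space $\xi_1+\dots+\xi_u=0$, where $\xi_i\in\R^n$. For $u=1$ the complex has length one.

Let $u\geq3$. The first $u-1$ equations define a product of complex null cones, which is irreducible and of codimension $u-1$. The function $|\xi_1+\dots+\xi_{u-1}|^2$ does not vanish identically on it. So the sequence is regular, and the higher homology is zero.

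For $u=2$ both polynomials equal $|\xi|^{2p}$, where $\xi=\xi_1=-\xi_2$. Then $H_2=0$ and $H_1=(\theta_1-\theta_2)\,\R[\xi]/(|\xi|^{2p})$, where $\theta_1,\theta_2$ are the Koszul generators. Exchanging the two factors swaps $\theta_1$ with $\theta_2$ and sends $\xi$ to $-\xi$. The symmetric part of $H_1$ is therefore given by odd polynomials.
\end{proof}

\subsection{Proof of Theorem \ref{vanish}}
Let $n\geq3$, and let $V$ be $\R$ or $\odot^2_\circ\R^n$. We first note that
\begin{equation}\label{weyl}
V\text{ does not occur in }\Lambda^u\R^n\otimes(\R^n)^{\otimes t}\text{ if }u>t .
\end{equation}
By Weyl's theorem, an occurrence would give a non-zero complete contraction. Each of the $u$ skew indices must be paired with an index outside that group, and at most one of them with an index of $V$. This forces $V=\odot^2_\circ\R^n$ and $u=t+1$. But then the total number of indices is odd.

Lemma \ref{factors} induces a filtration of $\Sym^kE$ whose quotients are products of symmetric powers of the modules $X$. By \eqref{dual}, it suffices to show that $V$ does not occur in $H_m$ of these. Each is a summand of some $Y=X_1\otimes\dots\otimes X_k$, and we may assume that no $X_s$ is free.

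Tensor together the exact sequences of Lemma \ref{factors}, using $0\to N\to U\to\T\to0$ for kind (4). This gives an exact sequence $0\to Y\to Y^0\to Y^1\to\cdots$ of finite length. By the long exact homology sequences, any $O(n)$-type in $H_m(Y)$ occurs in some $H_{m+t}(Y^t)$. Summands of $Y^t$ with a free factor contribute nothing. The others have the form $U^{\otimes u}\otimes T$. Here $T$ is the product of $k-u$ finite dimensional end terms, and $t$ is the sum of their lengths $i$, counting $i=1$ for kind (4).

Suppose that $u=0$. Then $H_{m+t}(T)$ is a subquotient of $\Lambda^{m+t}\R^n\otimes T$. If a factor of kind (3) is present, then $t\geq n$ because $k\geq2$, and this space is zero. Otherwise $T$ is made of tensors of rank at most $t$, and \eqref{weyl} excludes $V$.

Suppose that $u\geq1$. The module $T$ has a finite filtration with $\p_-$ acting trivially on the quotients. So by Lemma \ref{U} a contribution requires $m+t=1$. Then $t=0$ and $u=k$, and the lemma forces $k=2$. In this case $Y=N\otimes N$, and the summand that concerns us is $\Sym^2N$. The $V$-isotypic part of $H_1(\Sym^2N)$ injects into $H_1(\Sym^2U)$. There $-1\in O(n)$ acts as $-1$, whereas it acts trivially on $V$. This completes the proof for $n\geq3$.

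For $n=2$, each simple subquotient of $\Sym^kE\otimes\mathbb C$ is a product of simple $\mathfrak{sl}_2$-modules, with lowest weights $\mu$ and $\nu$. Its lowest level is $\mu+\nu\geq2$, and a vector is rotation invariant when its two weights are equal. For the module with lowest weight $\mu$, the group $H^0$ has weight $\mu$. Its $H^1$ vanishes unless the module is finite dimensional, in which case $\mu\leq0$ and $H^1$ has weight $1-\mu$. By the K\"unneth formula, a rotation invariant class of degree $1$ needs $\mu+\nu=1$, and any class of degree $2$ needs $\mu,\nu\leq0$. Neither is possible.\qed

\section{Lifting and counting invariants}\label{lifting}

Exactly one of $M$ and $\Sigma$ has odd dimension. We use the ambient metric of that one to produce equivariant coordinates.

\subsection{Coordinates from the ambient metric}
Let $s\geq3$ be odd. We recall the following from \cite[Chapters 2, 3]{FG}. Let $\mathcal G$ be the bundle of metrics of a conformal $s$-manifold, and $Z$ the generator of its dilations. Near $\mathcal G$ in $\mathcal G\times\R$ there is a homogeneous metric $\tilde g$ which restricts to the tautological tensor on $\mathcal G$, obeys $\tilde\nabla Z={\rm Id}$, and is Ricci-flat to infinite order along $\mathcal G$. It is unique up to homogeneous diffeomorphisms fixing $\mathcal G$ and terms vanishing to infinite order. For any $g$ in the conformal class it may be written $2\rho\,dt^2+2t\,dt\,d\rho+t^2g_\rho$, where $g_0=g$ and the Taylor coefficients of $g_\rho$ are natural tensors of $g$.

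\begin{lemma}\label{chart}
To each formal conformal structure $\cc=[\delta+O(|y|^2)]$ on $\R^s$ one can assign a formal diffeomorphism $\psi_{\cc}=y+O(|y|^3)$, with coefficients polynomial in those of $\cc$, such that $\psi_{[\delta]}={\rm id}$ and
\[
\psi_{\phi_*\cc}\circ\phi=b\circ\psi_{\cc}
\]
whenever $\phi$ has the same $2$-jet as a M\"obius transformation $b$ fixing $0$.
\end{lemma}

\begin{proof}
Realise $\cc$ by a smooth structure, pick $z\in\mathcal G$ over $0$, and put $\Psi:=Z_z+\exp_z^{-1}$. Let $\Pi_\tau$ be parallel transport along the geodesic $\exp_z(\tau v)$. From $\tilde\nabla Z={\rm Id}$ we get $Z=\Pi_\tau(Z_z+\tau v)$ along this geodesic, and also that the curvature annihilates $Z$. Hence $\tau\Pi_\tau Z_z$ is a Jacobi field. It follows that the differential of $\exp_z$ at $v$ sends $Z_z+v$ to $\Pi_1(Z_z+v)=Z$. Thus $\Psi$ carries $Z$ to the Euler field of the tangent space at $z$, and $|\Psi|^2=\tilde g(Z,Z)$.

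So $\Psi$ maps $\mathcal G$ to the null cone, and descends to a local diffeomorphism $\bar\Psi$ from $\R^s$ to the sphere of null lines. In normal coordinates $\tilde g$ is constant to first order, so $\bar\Psi$ is conformal to first order at $0$. There is therefore a unique M\"obius identification of this sphere with $\R^s\cup\{\infty\}$ under which $\bar\Psi$ becomes $y+O(|y|^3)$. Call the resulting map $\psi_{\cc}$.

Dilations are homotheties, so the choice of $z$ does not matter. By uniqueness of $\tilde g$, the maps $\psi_{\phi_*\cc}\circ\phi$ and $b\circ\psi_{\cc}$ differ by a M\"obius transformation. They have the same $2$-jet, so they are equal. For $\cc=[\delta]$ the metric $\tilde g$ is flat and $\psi_{\cc}={\rm id}$.

Finally, compute with $g=\delta+h$ and $z=(1,0,0)$. The coefficients of $\bar\Psi$ of order $k$ are polynomials in those of $h$, and by scaling they have level $k-1$. Since $h$ starts at level $2$, the $2$-jet of $\bar\Psi$ is independent of $h$. So the M\"obius identification is too, and $\psi_{\cc}$ is polynomial.
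\end{proof}

\subsection{Hypersurfaces as densities}
The group $\bar P$ acts nonlinearly on the graph function $f$. The next lemma removes this nonlinearity, in either parity.

\begin{lemma}\label{graph}
There is a polynomial $\bar P$-equivariant map $f\mapsto\hat f$, from formal hypersurfaces $r=f(x)=O(|x|^2)$ to formal weight $1$ densities on $\R^n$, whose linear part is the identity.
\end{lemma}

\begin{proof}
Give $\T$ the quadratic form $2x^0x^\infty+|x|^2$, and put $X(x):=(1,x,-\frac12|x|^2)$ and $Y:=(0,0,1)$. View $\R^d$ inside the projectivised null cone of $\T\oplus\R$. For a weight $2$ density $u$, the flat Thomas operator
\[
\widehat Du=2u\,Y+(\partial^au)\,\partial_aX-\tfrac1{n+2}(\Delta u)\,X
\]
is M\"obius equivariant. Like $X$, it gives a $\T$-valued density of weight $1$. We seek $u=O(|x|^4)$ and $\hat f$ such that $(X+\widehat Du,\hat f)$ is null and represents points of the hypersurface. With $\lambda:=1-\frac1{n+2}\Delta u$, these conditions read
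\[
4\lambda u+|\partial u|^2+\hat f^2=0,\qquad\hat f=\lambda\,f(x+\lambda^{-1}\partial u).
\]
Eliminating $\hat f$ gives
\[
u=-\tfrac14\big(\lambda^{-1}|\partial u|^2+\lambda f(x+\lambda^{-1}\partial u)^2\big).
\]
Changing $u$ at order $k\geq4$ changes the right side only at orders $\geq k+2$. So there is a unique formal solution, and it is polynomial in $f$ with no linear part. The conditions are $\bar P$-invariant, so uniqueness gives equivariance.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{theorem}\label{linear}
For every $d\geq3$ there is a $\bar P$-equivariant algebra isomorphism $\Sym E\to\cA$ that sends each homogeneous polynomial to an element having it as leading term.
\end{theorem}

\begin{proof}
It suffices to find a polynomial map $\Phi:\cX\to\cW$ that is $\cN$-invariant and $\bar P$-equivariant, vanishes at $0$, and has the quotient map as its linear part. Pull-back by $\Phi$ then induces the identity on the graded quotients of Lemma \ref{gr}, and so is an isomorphism.

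Let $d$ be odd. Push $(h,f)$ forward by $\psi_{\cc}$, where $\cc=[\delta+h]$, to get $(h^\natural,f^\natural)\in\cX$. By Lemma \ref{chart} this is $\cN$-invariant and $\bar P$-equivariant. To first order it differs from $(h,f)$ by a gauge term. The action of $\bar P$ on $h$ is already linear. So we may take $\Phi$ to be the class of $(h^\natural,\widehat{f^\natural})$, by Lemma \ref{graph}.

Let $d$ be even, so that $n\geq3$ is odd. By Lemma \ref{gr} and Theorem \ref{vanish}, $H^1(\p_+,\cA^{\geq2})$ does not contain $\odot^2_\circ\R^n$. The cohomology sequence of $0\to\cA^{\geq2}\to\cA^{\geq1}\to E\to0$ then shows that each $\alpha_j$, $j\geq1$, is the linear part of a conformal hypersurface invariant $A_j$.

Use $x$ as coordinates on $\Sigma$. The induced conformal structure is $\bar\cc=[\delta+O(|x|^2)]$. An element of $\cN b$, with $b\in\bar P$, changes these coordinates by a map with the $2$-jet of $b|_{\R^n}$. This is because the tangential components of $b$ are even in $r$, and $r=O(|x|^2)$ on $\Sigma$.

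Now push $\bar\cc$ and the Taylor series of the density-valued tensor fields $A_j$ forward by $\psi_{\bar\cc}$, and remove traces with respect to $\delta$. This gives a conformal structure $[\delta+\bar h^\natural]$ with $\bar h^\natural\in J_0$, and elements $A_j^\natural\in J_j$. Using \eqref{Wodd}, put
\[
\Phi:=\big([\bar h^\natural],A_1^\natural,A_2^\natural,\dots\big)\in\cW .
\]
By Lemma \ref{chart} this is $\cN$-invariant and $\bar P$-equivariant. The $A_j$ vanish on the flat model, so neither the push-forward nor the removal of traces affects their first variations. These are the constant coefficient operators $\alpha_j$. The linear part of $\bar h^\natural$ is $a_0$ modulo gauge. So the linear part of $\Phi$ is the isomorphism \eqref{Wodd}.
\end{proof}

Taking $\p_+$-invariants gives Theorem \ref{lift}. Together with Proposition \ref{linlist}, it gives Theorem \ref{list}, with $A_j$ normalised to have linear part $j!\,\alpha_j$.

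\begin{proof}[Proof of Theorem \ref{count}]
By Theorem \ref{linear}, $\sum N_\ell q^\ell$ is the sum over $k\geq0$ of the Hilbert series of $H^0(\p_+,\Sym^kE)^{O(n)}$. The graded Euler characteristic of the complex $(\Lambda^\bullet\R^n\otimes\Sym^kE)^{O(n)}$ is
\[
\varepsilon_k:=\int_{O(n)}\det(1-q\gamma)\;{\rm ch}\,\Sym^kE\;d\gamma .
\]
Since ${\rm ch}\,E=e$, the sum of the $\varepsilon_k$ is the integral in the statement. For $k\geq2$, Theorem \ref{vanish} shows that $\varepsilon_k$ equals the Hilbert series of $H^0$. For $k=0$ both equal $1$.

For $k=1$ the Hilbert series of $H^0$ is $q^d$, by Theorem \ref{list}. To find $\varepsilon_1$, note that the modules $\Lambda^m\R^n$, $0\leq m\leq n$, are irreducible and pairwise inequivalent under $O(n)$. The fraction in \eqref{e} contributes $0$, since $\chi_1$ and $\chi_2$ have mean zero. The remaining terms contribute $-q(q^{-1}+q)+1+q^2=0$. Hence $\varepsilon_1=0$, and the correction is exactly $q^d$.
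\end{proof}

\section{The form of the obstruction density}\label{obs}

\begin{proof}[Proof of Theorem \ref{Bthm}]
(i) By Theorem \ref{list}, the linear part of $\cO(\hat n,\hat n)$ is a multiple of that of $\cB$. To find the factor take $h=r^{d-2}a$, and put $s:=\dv\dv a$. To first order,
\[
{\rm Ric}_{rr}=0,\qquad{\rm J}=\frac{r^{d-2}s}{2(d-1)},\qquad{\rm P}_{rr}=-\frac{\rm J}{d-2}.
\]
Then \eqref{FGO} gives $\cO_{rr}=-\frac12(d-3)!\,s$ at $r=0$, while Lemma \ref{example} gives $\cB=-s/(d(d-1))$. The ratio is $2(d-2)/d!$.

(ii) The hypersurface of Lemma \ref{example} is flat and totally geodesic. Choose $a$ with $a(0)=0$ and $\dv\dv a(0)\neq0$.

(iii) Suppose that such a rule exists. By scaling, its first Taylor coefficient is a non-zero constant, which we normalise to $1$, and on the flat model it gives $\sigma=r$. For $g=\delta+th$ with $h$ trace-free, and $\Sigma=\{r=0\}$, write $\sigma=r(1+t\varphi(h))+O(t^2)$. The function $\varphi(h)$ is linear in $h$ and is defined modulo $r^{d+1}$. Invariance under diffeomorphisms and rescalings gives
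\[
\varphi(\zeta_v\cdot h)=\zeta_v\varphi(h),\qquad\varphi(K\xi)=\xi^r/r-\tfrac1d\,\partial_i\xi^i
\]
for $\xi$ tangent to $\Sigma$. If $h$ is in normal form and $a_j=0$ for $j<n-1$, then homogeneity and $O(n)$-invariance force
\begin{equation}\label{phi}
\varphi(h)=\mu\,r^d\dv\dv a_{n-1}
\end{equation}
for some constant $\mu$.

Take $h=r^{n-1}a$, with $a$ linear in $x$ and $v:=\dv a\neq0$. Then $\varphi(h)=0$, so $\varphi(\zeta_v\cdot h)=0$. Define
\[
\xi_b:=\frac2d\,r^da_{bc}v^c,\qquad\xi^r:=\frac{2|v|^2}{nd(d+1)}\,r^{d+1}.
\]
Then $\partial^b\xi_b=n\,\partial_r\xi^r$, and \eqref{zeta} shows that $h':=\zeta_v\cdot h+K\xi$ is in normal form. Its first coefficient is $\zeta_v\cdot a\in J_{n-1}$. This has zero double divergence, because $\dv\dv$ is invariant on $J_{n-1}$. So $\varphi(h')=0$ by \eqref{phi}. On the other hand,
\[
\varphi(h')=\varphi(K\xi)=\xi^r/r-\partial_r\xi^r=-\frac{2|v|^2}{n(d+1)}\,r^d ,
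\]
which is non-zero modulo $r^{d+1}$. This contradiction completes the proof.
\end{proof}

\end{document}
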